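\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathcal{E}}

\title{Prophet Inequality on I.I.D. Distributions:\\ Reaching $0.745$ with a Constant Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the single-choice prophet inequality for $n$ i.i.d.\ variables whose distribution is accessible only through quantile queries. If the distribution is known, the optimal competitive ratio is $\beta\approx0.7454$. Earlier algorithms with $k$ queries approach $\beta$ only as $k\to\infty$, with a loss of $O(\log k/k)$. We prove that a fixed number of queries is enough. There is an absolute constant $K$ such that $K$ queries, drawn at random before the first variable arrives, give the ratio $\beta-O(n^{-1/3})$. Asymptotically, $K$ quantiles are therefore as good as the whole distribution. The algorithm needs both the randomness of its queries and the numerical values of the answers: if the $k$ queries are deterministic, or if the algorithm only makes comparisons, we show that the optimal ratio is $\beta-\Theta(1/k^2)$. We also show that one query to the distribution of the maximum gives the ratio $0.65>1-1/e$ for the prophet secretary problem, which answers a question of Li, Wu and Wu.
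\end{abstract}

\section{Introduction}

A prophet inequality compares two ways of choosing one reward from a sequence $x_1,\dots,x_n$ of independent non-negative random variables. A gambler sees the variables one at a time and must take or give up each of them on the spot. A prophet sees them all and takes the largest. Writing $\ALG$ and $\OPT$ for their expected rewards, the \emph{competitive ratio} of the gambler's algorithm is the infimum of $\ALG/\OPT$ over all distributions. For arbitrary known distributions the optimal ratio is $1/2$ \cite{KS77,SC84}.

Identical distributions allow more. Hill and Kertz \cite{HK82,Ker86} showed that as $n\to\infty$ no algorithm beats the constant $\beta\approx0.7454$ defined by
\begin{equation}\label{eq:beta}
\int_0^1\frac{dz}{1/\beta-1+z(1-\ln z)}=1 ,
\end{equation}
and Correa et al.\ \cite{CFH17} attained $\beta$ for every $n$. Their strategy uses a different quantile of the distribution for each variable. The survey \cite{CFH18} asks how much of this knowledge is really needed.

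Several information models have been studied in response. With $o(n)$ samples the optimal ratio is $1/e$ \cite{CDFS19}, and $O_\varepsilon(n)$ samples give $\beta-\varepsilon$ \cite{RWW20}. Li, Wu and Wu \cite{LWW22} introduced quantile queries, which model a seller who knows the acceptance rates of a few prices. They obtained $0.6718$ with one query, later improved to $0.6862$ \cite{FLL25}, and $0.7004$ with five. They asked how many queries bring the ratio close to $\beta$. Perez-Salazar, Singh and Toriello \cite{PST22} obtained $0.708$ with two quantile thresholds and $\beta-O(\log k/k)$ with $k$ of them. Recently, Feng et al.\ \cite{FJWX26} showed that knowing only $\OPT$ gives $0.7419$, but cannot give $\beta$. Each of these guarantees pays something for the missing information. This leaves the following question.
\begin{quote}
\emph{Can a fixed number of quantiles replace the distribution with no loss in the competitive ratio?}
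\end{quote}
We show that the answer is yes. Further related works are discussed in Appendix~\ref{app:related}.

\subsection{Our Contribution}

\paragraph{The Optimal Ratio with Constantly Many Queries.}
Our main result (Theorem~\ref{thm:main}) is an algorithm with ratio $\beta-O(n^{-1/3})$ that makes at most $K$ queries, where $K$ is an absolute constant. The queries are non-adaptive and are all made before the sequence starts. As in \cite{LWW22}, we consider distributions without mass points and measure the ratio as $n\to\infty$. Under Poisson arrivals the guarantee is exactly $\beta$. One step of the proof uses compactness, and we do not give a numerical value for $K$.

\paragraph{Tight Bounds for Deterministic Queries and for Comparisons.}
We show that $k$ fixed quantile thresholds give the ratio $\beta-O(1/k^2)$, improving on the loss $O(\log k/k)$ of \cite{PST22}. This rate is optimal among all algorithms whose $k$ advance queries are deterministic, and among all comparison-based algorithms with $k$ advance queries (Theorems~\ref{thm:thresholds} and~\ref{thm:upper}). Thus the ratio $\beta-\varepsilon$ costs $\Theta(\varepsilon^{-1/2})$ queries in either restricted class, and $O(1)$ queries in general.

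\paragraph{Prophet Secretary with a Single Query.}
It is also asked in \cite{LWW22} whether one query to the distribution of the maximum can beat $1-1/e$ for non-identical variables in random order. We show that their observe-and-accept algorithm does so, with ratio $0.65$ (Theorem~\ref{thm:secretary}).

\paragraph{Techniques.}
The optimal quantile strategy earns exactly $\beta\cdot\OPT$ on every Poisson instance, so it has no surplus with which to pay for errors. We use instead a threshold curve fitted to the numerical answers. It is optimal on the worst-case instance, and elsewhere it earns a surplus that is quadratic in the distance from that instance. Random queries keep the cost of estimation below a small fraction of this surplus, however small the surplus is.

One requirement allows no error at all. Rare and very large values escape every query, and to collect enough of them the algorithm must have expected stopping time at least $\beta$. We enforce this by a nearly unbiased correction. Part of the correction comes from the values rejected at the beginning of the sequence, which we reuse to simulate its end.

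\subsection{Organization of the Paper}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:warmup} gives the basic identities and the $\Theta(1/k^2)$ bounds. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:open} lists open problems. The prophet secretary result is in Appendix~\ref{app:secretary}.

\section{Preliminaries}\label{sec:prelim}

The variables are i.i.d., non-negative and of finite mean, with an unknown continuous CDF $F$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\paragraph{Query.}
A query at $z\in(0,1)$ returns $F^{-1}(z)$. All queries are made before $x_1$ is revealed. They are \emph{deterministic} if each is determined by $n$ and the earlier answers; the stopping rule may still be randomized. An algorithm is \emph{comparison-based} if it uses the answers and the observed values only through their relative order.

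\paragraph{Poisson Arrivals.}
We work in the following continuous model. An \emph{instance} is a non-increasing function $v:(0,\infty)\to[0,\infty)$. The items are the points $(t,q)$ of a unit-rate Poisson process on $[0,1]\times(0,\infty)$. Item $(t,q)$ arrives at time $t$ and shows its value $v(q)$, but not its \emph{label} $q$. Thus
\[
\OPT=\int_0^\infty v(q)e^{-q}\,dq,
\]
which we assume finite. A query at $q$ returns $v(q)$ and lets the algorithm test whether the label of an item is at most $q$. When designing algorithms we assume that $v$ vanishes for large $q$. The stopping time is $\tau\in[0,1]$, with $\tau=1$ if nothing is accepted. The next lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:transfer}
Let $n_+=n+n^{2/3}$.
\begin{enumerate}[(i)]
\item An $\alpha$-competitive Poisson algorithm yields an $(\alpha-O(n^{-1/3}))$-competitive algorithm for $n$ variables.
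\item An $\alpha$-competitive algorithm for $n$ variables yields a Poisson algorithm that uses only values and answers, and is $(\alpha-O(n^{-1/3}))$-competitive on all instances that are strictly decreasing on $(0,n_+)$ and zero afterwards.
\end{enumerate}
Both reductions preserve the number of queries, and the properties of having non-adaptive queries, having deterministic queries, and being comparison-based.
\end{lemma}

The \emph{rule with rate $\ell(\cdot)$} accepts the first item with $q\le\ell(t)$. Its survival function is $\Pr[\tau>t]=\exp(-\int_0^t\ell)$. The \emph{rule with threshold $T(\cdot)$} accepts the first item with $v(q)\ge T(t)$. Its rate at time $t$ is the measure of $\{q:v(q)\ge T(t)\}$.

\paragraph{The Kertz Equation.}
By \eqref{eq:beta}, the solution of $y'=-(1/\beta-1+y(1-\ln y))$ with $y(0)=1$ satisfies $y(1)=0$. Define
\[
c=-\ln y,\qquad S=-\beta y'=1-\beta+\beta y(1+c),\qquad h=\frac{\beta y}{S},\qquad w(t)=\int_t^1\frac{du}{S(u)} .
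\]
Differentiation gives
\begin{equation}\label{eq:ode}
S'=-cS,\qquad c'=1/h,\qquad h'=ch-1 .
\end{equation}
So $S$ is the survival function of the rule with rate $c$, which we call the \emph{blind strategy}, and $h(t)=\int_t^1S/S(t)$ is its expected remaining time. We have $h(0)=\beta$ and $1/4<1-\beta\le S\le1$. Consequently
\[
y\asymp h\asymp w\asymp 1-t,\qquad h\le 1-t,\qquad c(t)=\ln\tfrac1{1-t}+O(1).
\]
Let $s(q)$ be the inverse function of $c$, so that $dq=ds/h(s)$. The \emph{extremal instance} is $v_0(q)=w(s(q))$. On it, the blind strategy is the rule with threshold $w$. These objects are classical; see \cite{Ker86,All07,CFH17,LLP20}.

\section{Warm-up Analysis and Techniques}\label{sec:warmup}

\subsection{Comparing with the Blind Strategy}

For a function $f$ of the label, let $Wf(t)$ be the expected reward of the blind strategy started at time $t$, when label $q$ is worth $f(q)$:
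\begin{equation}\label{eq:W}
Wf(t)=\frac1{S(t)}\int_t^1S(u)\int_0^{c(u)}f(q)\,dq\,du=h(t)\int_0^\infty f(q)\min\{1,e^{c(t)-q}\}\,dq .
\end{equation}
In particular $Wv(0)=\beta\cdot\OPT$, $Wf(1)=0$, and $(Wf)'=c\,Wf-\int_0^{c}f$.

Given an algorithm, let $a(t,q)$ be the probability that it accepts item $(t,q)$, conditional on its past. For a function $f$ of $(t,q)$ put
\[
\langle f\rangle=\E\int_0^\tau\!\!\int_0^\infty\big(a(t,q)-\one\{q\le c(t)\}\big)f(t,q)\,dq\,dt .
\]
The following is an instance of the performance difference identity of dynamic programming \cite{KL02}.

\begin{lemma}\label{lem:diff}
Every algorithm satisfies $\ALG-\beta\cdot\OPT=\langle v-Wv\rangle$ and $\E\tau-\beta=-\langle h\rangle$.
\end{lemma}
\begin{proof}
Let $g(t)$ be absolutely continuous with $g(1)=0$. Then $\E g(\tau)$ equals both $\E\int_0^\tau g(t)\int a\,dq\,dt$ and $g(0)+\E\int_0^\tau g'$. Hence $\langle g\rangle=g(0)+\E\int_0^\tau(g'-cg)$. For $g=h$ this is $\beta-\E\tau$. For $g=Wv$ it is $\beta\cdot\OPT-\E\int_0^\tau\int_0^{c(t)}v$. Finally, $\langle v\rangle=\ALG-\E\int_0^\tau\int_0^{c(t)}v$.
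\end{proof}

\begin{lemma}\label{lem:curve}
We have $Wv_0+h=w$. Moreover, if $T=Wf+\mu h$ for a real $\mu$, then
\begin{equation}\label{eq:curve}
(ST')'=-Sc'\,(f\circ c-T).
\end{equation}
In particular, $f\circ c=T$ almost everywhere only if $f=\mu v_0$ almost everywhere.
\end{lemma}
\begin{proof}
We have $T'=cT-\int_0^cf-\mu$. Multiplying by $S$ and differentiating gives \eqref{eq:curve}. If $f\circ c=T$, then $ST'$ is the constant $-\mu$, so $T=\mu w$.

Next, $w'=cw-\int_0^cv_0-1$, because both sides equal $-1$ at $t=0$ and have derivative $cw'$. So $w$ and $Wv_0+h$ solve the same linear equation, and their difference is a multiple of $1/S$. It vanishes at $t=1$.
\end{proof}

\subsection{The $k$-Threshold Algorithm}

\begin{theorem}\label{thm:thresholds}
There is a comparison-based algorithm with $k$ deterministic queries, used as $k$ successive thresholds, whose ratio is at least $\beta-O(1/k^2)-O(n^{-1/3})$.
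\end{theorem}
\begin{proof}
Divide time into $k$ phases, where phase $j$ consists of the times with $(j-1)^2/k^2\le1-t<j^2/k^2$. On each phase, let the rate $\ell$ be the average of $c$ over that phase. Phase $j$ has length $O(j/k^2)$, and for $j\ge2$ the function $c$ varies by $O(1/j)$ on it. So $\int|\ell-c|\lesssim1/k^2$ on each such phase. The same holds for $j=1$, since $c(t)=\ln\frac1{1-t}+O(1)$. Hence the survival function $\Sigma$ equals $S$ at the ends of the phases, and $|\Sigma-S|\lesssim1/k^2$ everywhere.

Fix $q$. Let $t$ be the start of the earliest phase with $\ell\ge q$, or $t=1$ if there is none. The probability of accepting a label at most $q$ is
\[
1-\Sigma(t)+q\int_t^1\Sigma\ \ge\ 1-S(t)+q\beta y(t)-O\big(q(1-t)/k^2\big).
\]
For $t<1$ the main term is $\beta(1-y(t)(1+c(t)-q))\ge\beta(1-e^{-q})$, and for $t=1$ it is $\beta$. If $t<1$ then $q\le c(t)+O(1)$, so $q(1-t)\lesssim\min\{q,1\}\lesssim1-e^{-q}$. The prophet obtains a label at most $q$ with probability $1-e^{-q}$. Every instance is a non-negative mixture of indicators of intervals $(0,q]$, so the Poisson ratio is $\beta-O(1/k^2)$. Now apply Lemma~\ref{lem:transfer}.
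\end{proof}

\subsection{An Upper Bound for Deterministic Queries and for Comparisons}

\begin{theorem}\label{thm:upper}
For every $k\ge1$ and all sufficiently large $n$, an algorithm with $k$ queries has ratio at most $\beta-\Omega(1/k^2)$ if its queries are deterministic or if it is comparison-based.
\end{theorem}
\begin{proof}
Pass to the Poisson algorithm of Lemma~\ref{lem:transfer}(ii), and suppose its ratio is at least $\beta-\varepsilon$. All instances below are cut off at $n_+$. This changes the estimates by $o(1)$, which we absorb into $\varepsilon$.

\emph{Rare large values.} Let $v$ be bounded, and add $m/\omega$ to the value of every label below $\omega$. As $\omega\to0$, the probability of a query below $\omega$ tends to zero, and the run is otherwise unchanged until such a label arrives. The expected number of these arrivals by time $\tau$ is $\omega\,\E\tau$, and two of them occur with probability $O(\omega^2)$. Therefore
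\begin{equation}\label{eq:rare}
\ALG(v)+m\,\E_v\tau\ge(\beta-\varepsilon)(\OPT(v)+m)\qquad\text{for all }m\ge0 .
\end{equation}
Letting $m\to\infty$ gives $\E_v\tau\ge\beta-\varepsilon$.

\emph{The algorithm is close to the threshold $w$.} Take $v=v_0$ and $m=1$. By Lemmas~\ref{lem:diff} and~\ref{lem:curve}, $\langle v_0-w\rangle\ge-O(\varepsilon)$. The integrand of this bracket is nowhere positive. Hence
\[
\E_{v_0}\int_0^\tau\rho(t)\,dt\lesssim\varepsilon,\qquad\text{where}\quad\rho(t)=\int_0^{c(t)}(1-a(t,q))(v_0(q)-w(t))\,dq .
\]
Let $Y(t)=\int_0^{c(t)}(1-a(t,q))\,dq$ be the rate at which values above $w(t)$ are rejected. The labels with $0\le v_0(q)-w(t)\le x$ have measure $O(x/(1-t))$. So $Y\lesssim x/(1-t)+\rho/x$ for every $x>0$, which gives $(1-t)Y\lesssim\sqrt\rho$.

\emph{An instance with the same answers.} Condition on the set $Q$ of labels queried on $v_0$. Let $g(s)$ be half the distance from $s$ to $s(Q)\cup[0,\frac13]\cup[\frac23,1]$, and define $v_1(c(s))=w(s-g(s))$. This instance is strictly decreasing and agrees with $v_0$ on $Q$. On $v_1$, the threshold $w$ accepts label $c(s)$ from time $s-g(s)$ onwards. Since $\int g\gtrsim1/k$, its expected stopping time is at most $\beta-\Omega(1/k)$.

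The intensities of the values under $v_1$ and $v_0$ agree outside $[w(\frac23),w(\frac13)]$. Inside this range they are within a constant factor of each other and have bounded total mass. So the likelihood ratio of the history up to any time has second moment $O(1)$ under $v_0$.

Run the algorithm on $v_1$ with the queries $Q$. It stops later than the threshold $w$ only if it rejects a value above $w(t)$ at some time $t$, and the delay is then at most $1-t$. Changing measure and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:delay}
\E_{v_1}[\tau\mid Q]\le\beta-\Omega(1/k)+O(1)\cdot\Big(\E_{v_0}\Big[\int_0^\tau\rho\ \Big|\ Q\Big]\Big)^{1/2}.
\end{equation}
If the queries are deterministic, the algorithm does query $Q$ on $v_1$, so the left side is at least $\beta-\varepsilon$. If the algorithm is comparison-based, the left side equals $\E_{v_0}[\tau\mid Q]$, whose average over $Q$ is at least $\beta-\varepsilon$. In both cases $1/k\lesssim\varepsilon+\sqrt\varepsilon$, so $\varepsilon\gtrsim1/k^2$.
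\end{proof}

\section{Reaching $\beta$ using a Constant Number of Queries}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ and an algorithm with at most $K$ non-adaptive random queries that is $\beta$-competitive under Poisson arrivals. Consequently, $K$ queries give the ratio $\beta-O(n^{-1/3})$ for $n$ i.i.d.\ variables.
\end{theorem}

The algorithm has four steps.
\begin{enumerate}
\item \emph{Screen.} Deterministic queries either identify a $\beta$-competitive rule, which we then run, or certify that $v$ is close to a multiple of $v_0$.
\item \emph{Fit.} Random queries produce a threshold curve $T$.
\item \emph{Lift.} One random query looks for an excess of small values. If it finds one, the end of the curve is raised.
\item \emph{Calibrate.} Further random queries and the early observations determine a small change of speed along the curve, which ensures $\E\tau\ge\beta$.
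\end{enumerate}

\subsection{Screening the Instance}

\begin{lemma}\label{lem:screen}
For every $\eta>0$ there is a finite set $M$ of labels such that the answers on $M$ determine one of the following:
\begin{enumerate}[(i)]
\item a rule with rates in $M$ that is $\beta$-competitive on $v$;
\item a number $b_0>0$ with $|v(q)/b_0-v_0(q)|\le\eta$ for all $q\ge\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_i=\{j2^{-i}:1\le j\le4^i\}$. Let $\mathcal R_i$ be the finite set of rates that take values in $M_i$ and are constant on dyadic intervals of length $2^{-i}$. For a rate $\ell$, put
\[
p_\ell(q)=\int_0^1\one\{q\le\ell(t)\}\,e^{-\int_0^t\ell}\,dt,\qquad\Phi_\ell(v)=\int_0^\infty v(q)\big(p_\ell(q)-\beta e^{-q}\big)dq,\qquad A_\ell=\int_0^1e^{-\int_0^t\ell}\,dt .
\]
Then $\Phi_\ell(v)=\ALG-\beta\cdot\OPT$ and $A_\ell=\E\tau$.

Suppose that for every $i$ there are answers on $M_i$ for which no single rule in $\mathcal R_i$, and no single $b_0$, works for all consistent instances. Let $v_i$ be the smallest instance consistent with these answers. For $i\ge2$ we have $v_i\ne0$. Otherwise all consistent instances vanish beyond $1/4$, and the constant rate $1/4$ works, because $A_{1/4}>0.88$.

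Scale so that $\OPT(v_i)=1$. Then $v_i(q)\le1/(1-e^{-q})$. By Helly's selection theorem, along a subsequence $v_i$ converges to a non-increasing $v_\infty$ at its continuity points. Let $m=1-\OPT(v_\infty)\ge0$. Choose arbitrary consistent instances $\tilde v_i$. They have the same limit, since $v_i(q)\le\tilde v_i(q)\le v_i(q-2^{-i})$ for $2^{-i}<q\le2^i$.

If $v_\infty=b_0v_0$ almost everywhere with $b_0>0$, then the convergence is uniform on $[\eta,\infty)$, because $v_0$ is continuous and tends to zero. As the $\tilde v_i$ are arbitrary, (ii) holds for large $i$, a contradiction.

In the remaining case we claim that some $\ell\in\bigcup_i\mathcal R_i$ satisfies
\begin{equation}\label{eq:strict}
A_\ell>\beta\qquad\text{and}\qquad\Phi_\ell(v_\infty)+m(A_\ell-\beta)>0 .
\end{equation}
If $v_\infty=0$, take $\ell=1/4$. Otherwise, by Lemma~\ref{lem:curve}, the functions $v_\infty\circ c-Wv_\infty$ and $h$ are linearly independent. So there is a continuous $\psi$ with compact support in $(0,1)$ such that
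\[
\int S\psi\,(v_\infty\circ c-Wv_\infty)>0\qquad\text{and}\qquad-\int S\psi h>0 .
\]
By Lemma~\ref{lem:diff}, these are the derivatives of $\Phi_\ell(v_\infty)$ and $A_\ell$ along $\ell=c+\varepsilon\psi$ at $\varepsilon=0$. Hence \eqref{eq:strict} holds for small $\varepsilon>0$. Both quantities are continuous in $\ell\in L^1$, so we can take $\ell\in\bigcup_i\mathcal R_i$.

For $q\le q_0\le\min\ell$ we have $p_\ell(q)-\beta e^{-q}\ge(A_\ell-\beta)e^{-q}$. Using $\tilde v_i\ge v_i$ below $q_0$ and dominated convergence above it, we get
\[
\liminf_i\Phi_\ell(\tilde v_i)\ge(A_\ell-\beta)\Big(m+\int_0^{q_0}v_\infty e^{-q}dq\Big)+\int_{q_0}^\infty v_\infty\,(p_\ell-\beta e^{-q})\,dq .
\]
The right side is positive for small $q_0$, by \eqref{eq:strict}. So $\ell$ satisfies (i) for large $i$, again a contradiction.
\end{proof}

From now on we are in case (ii), and we divide all values by $b_0$. We also replace $v$ by $\min\{v,5\}$. Every threshold will be below $5$, and we undo this replacement at the end.

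The parameters are chosen in order. First $\theta$ is a sufficiently small power of $1/2$. Then the integer $N$ is sufficiently large, and $\eta$ is sufficiently small, in terms of $\theta$. Constants hidden in $\lesssim$ and $O(\cdot)$ depend on none of these, while $C_\theta$ may depend on $\theta$.

\subsection{Fitting the Threshold Curve}

Let $B=[\theta,1-2\theta]$. For a bounded $f$, define
\begin{equation}\label{eq:Pi}
\Pi f=Wf+\mu(f)h,\qquad\text{where $\mu(f)$ is chosen so that}\quad\int_BS^2\,(f\circ c-\Pi f)\,dt=0 .
\end{equation}
The map $\Pi$ is linear, and $\Pi v_0=w$ by Lemma~\ref{lem:curve}. Our target is the curve $T^*=\Pi v$. Note that $|\mu(v)|\lesssim1$. The role of the condition in \eqref{eq:Pi} is to make the expected stopping time of $T^*$ approximately $\beta$.

By \eqref{eq:W}, if $f$ is supported on $c(B)$ then $\Pi f(t)=\int_B\Psi(t,s)f(c(s))\,ds$, where
\[
\Psi(t,s)=h(t)\Big(\frac{\min\{1,e^{c(t)-c(s)}\}}{h(s)}+\mu_s\Big),\qquad|\mu_s|\le C_\theta .
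\]
The function $\Psi(t,s)/h(t)$ is bounded by $C_\theta$ and is $C_\theta$-Lipschitz in $t$.

\paragraph{Algorithm (Fit).}
Draw $s_0$ uniformly from $[\frac13,\frac23]$ and $s_1,\dots,s_N$ uniformly from $B$, all independently. Query the labels $c(s_i)$, and set
\[
b=\frac{v(c(s_0))}{w(s_0)},\qquad\xi=v-bv_0,\qquad T(t)=b\,w(t)+\frac{|B|}{N}\sum_{i=1}^N\Psi(t,s_i)\,\xi(c(s_i)).
\]
By the screening step we always have
\begin{equation}\label{eq:slope}
T(1)=0,\qquad|T'-w'|\le C_\theta\eta,\qquad0.9\le-T'\le5 .
\end{equation}

\paragraph{Heavy scales.}
Let $t_1=1-\theta$, and call $(t_1,1)$ the \emph{tail}. For $r_j=2^{-j}\le\theta$, put $I_j=(1-r_j,1-r_{j+1}]$ and $L_j=r_j^{-1/2}$. Let $L(t)=L_j$ for $t\in I_j$. Then $L\ge c$ on the tail. Call $j$ \emph{heavy} if $v(L_j)\ge r_j/4$. Let $r$ be the largest $r_j$ with $j$ heavy, or $r=0$ if there is none. The algorithm does not know $r$. Times up to $1-r$ are \emph{regular}, and the others are \emph{late}.

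For a label $q$, let $\Delta(q)$ be the set of regular times at which exactly one of $v(q)\ge T(t)$ and $q\le c(t)$ holds. It is an interval, on which the threshold $T$ and the blind strategy disagree. Define
\[
\Gamma_q=\int_{\Delta(q)}|v(q)-T(t)|\,dt,\qquad\Gamma=\int_0^\infty\Gamma_q\,dq,\qquad\Lambda=\E\Gamma+r^{8/5}.
\]
We will show that the algorithm has a surplus of order $\Lambda$, and that all its errors cost $O(\theta^{1/30}\Lambda)$. We first record four facts.
\begin{enumerate}[(F1)]
\item $\Delta(q)\subseteq[s(q)-\theta^3,s(q)+\theta^3]$. For $q\ge\eta$ this follows from \eqref{eq:slope} and $|v(q)-T(s(q))|\le C_\theta\eta$. For $q<\eta$ it follows from $v(q)\ge v(\eta)$.
\item $r\le8\eta$. Indeed $v_0(L_j)\lesssim e^{-L_j}$, so $v(L_j)\le r_j/8+\eta$.
\item If $j$ is not heavy, the rate of $T$ on $I_j$ is at most $L_j$, because $T\ge0.45r_j$ there. For $t\le t_1$ the rate is at most $c(t)+1$, by (F1). So at all regular times, both $c(t)$ and the rate of $T$ are $O((1-t)^{-1/2})$.
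\item $|\Delta(q)|^2\lesssim\Gamma_q$. Indeed, on $\Delta(q)$ the function $v(q)-T(t)$ has constant sign and slope at least $0.9$.
\end{enumerate}

\begin{lemma}\label{lem:fit}
The error $\Err=\sup_{t<1}|T(t)-T^*(t)|/(1-t)^{0.9}$ satisfies $\E\Err^2\lesssim\theta^{1/10}\Lambda$.
\end{lemma}
\begin{proof}
Let $\|f\|^2=\int_0^\infty\min\{q,1\}e^{-q/10}f(q)^2dq$, and let $d=\inf_{b'}\|v-b'v_0\|$, which is finite. We bound $\Err$ in terms of $d$, and then $d$ in terms of $\Lambda$.

\emph{Step 1: $\E\Err^2\lesssim\theta^{1/10}d^2$.} For every $b'$ we have $\E(b-b')^2\lesssim\|v-b'v_0\|^2$. Hence $\E\|\xi\|^2\lesssim d^2$. Condition on $b$. Let $\xi_-$ and $\xi_+$ be the restrictions of $\xi$ to the labels below and above $c(B)$. Since $T^*=bw+\Pi\xi$,
\[
T-T^*=h\nu-\Pi\xi_--\Pi\xi_+ ,
\]
where $\nu$ is an average of $N$ independent Lipschitz functions of mean zero. The bounds on $\Psi/h$ give
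\[
\E\sup_t\nu^2\le2\,\E\int_0^1(\nu^2+\nu'^2)\le C_\theta\|\xi\|^2/N\le\theta\|\xi\|^2 .
\]

By \eqref{eq:W}, the function $W\xi_--h\int\xi_-$ vanishes for $t\ge\theta$. So it equals $\Pi\xi_-$. Its absolute value is at most $\int q|\xi_-|\,dq\lesssim\theta\|\xi\|$.

For $\xi_+$, use $\min\{y,e^{-q}\}\le y^{0.9}e^{-q/10}$ and Cauchy--Schwarz to get
\[
|W\xi_+(t)|\lesssim y(t)^{0.9}\int|\xi_+|e^{-q/10}dq\lesssim(1-t)^{0.9}\,\theta^{1/20}\|\xi\| .
\]
By \eqref{eq:Pi}, $\Pi\xi_+$ obeys the same bound. This completes Step 1.

\emph{Step 2: $d^2\lesssim\Gamma+r^2+\Err^2$.} Fix $q$, and let $s=s(q)$ and $x=|v(q)-T(s)|\le5$. If $v(q)>T(s)$, consider the times in $[s-x/10,s)\cap[0,1]$. Otherwise consider $[s,s+x/10]$, which lies in $[0,1]$ because $x\le T(s)\le5(1-s)$. At these times the two rules disagree on $q$, and $|v(q)-T(t)|\ge x/2$.

If $s\le1/2$, these times are regular and have measure at least $sx/10$, with $s\asymp q$. If $s>1/2$, the regular ones have measure at least $x/10-r$. In both cases $\min\{q,1\}x^2\lesssim\Gamma_q+r^2$. So the function $\zeta(q)=v(q)-T^*(s(q))$ satisfies $\|\zeta\|^2\lesssim\Gamma+r^2+\Err^2$.

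Now put $b^*=-S(\frac12)(T^*)'(\frac12)$. Integrating \eqref{eq:curve} from $1/2$ gives
\[
|(T^*-b^*w)'(t)|\lesssim\Big|\int_{c(1/2)}^{c(t)}|\zeta|\,dq\Big| .
\]
Since $T^*(1)=w(1)=0$, a second integration gives
\[
\sup_t|T^*-b^*w|\lesssim\int|\zeta(q)|\min\{s(q),1-s(q)\}\,dq\lesssim\|\zeta\| .
\]
Hence $d\le\|v-b^*v_0\|\lesssim\|\zeta\|$, which completes Step 2.

Taking expectations in Step 2 and using Step 1, we get $d^2\lesssim\Lambda+\theta^{1/10}d^2$. For small $\theta$ this gives $d^2\lesssim\Lambda$, and Step 1 finishes the proof.
\end{proof}

\paragraph{Algorithm (Lift).}
Draw $J\ge1$ with $\Pr[J=j]=\pi_j=\frac1{j(j+1)}$, and query $L_J=2^{J/2}$. If $r_J\le\theta$ and $J$ is heavy, set
\[
T_1(t)=T(t)+\tfrac{r_J}{16}\one\{t>1-r_J\} .
\]
Otherwise set $T_1=T$. In either case $T_1=T$ at regular times.

\subsection{Calibrating the Stopping Time}

Throughout this subsection, $\E'$ denotes expectation conditional on the Fit and Lift steps. Let $\ell$ and $\Sigma$ be the rate and the survival function of the threshold $T_1$. We want to estimate and then cancel $Z=\int_0^1\Sigma-\beta$.

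Put $U(t)=\int_0^t(\ell-c)$, so that $\Sigma=Se^{-U}$. Put also
\[
X=\int_{t_1}^1\frac{\Sigma(t)}{\Sigma(t_1)}\,h(t)\,(\ell(t)-c(t))\,dt .
\]
Since $(\Sigma h)'=-\Sigma-\Sigma h(\ell-c)$, we have the two expressions
\begin{align}
Z&=-\int_0^{t_1}\Sigma h\,(\ell-c)\,dt-\Sigma(t_1)X\label{eq:Z1}\\
&=\int_0^{t_1}Se^{-U}dt+S(t_1)e^{-U(t_1)}\big(h(t_1)-X\big)-\beta .\label{eq:Z2}
\end{align}
Let $\Delta_1(q)=\Delta(q)\cap[0,t_1]$. By (F3) it is empty for $q>q_1:=c(t_1)+1$, and $q_1\lesssim\ln(1/\theta)$. Let $G=\int|\Delta_1(q)|^2dq$, so $G\lesssim\Gamma$ by (F4). By (F1) and Cauchy--Schwarz, for $t\le t_1$,
\begin{equation}\label{eq:U}
|U(t)|\le\int_0^{t_1}|\ell-c|=\int_0^{q_1}|\Delta_1(q)|\,dq\le\min\{\theta^2,\sqrt{q_1G}\}.
\end{equation}

\begin{lemma}\label{lem:Z}
$|Z|\lesssim\Err+\sqrt{\theta\Gamma}+|X|$.
\end{lemma}
\begin{proof}
Write the integral in \eqref{eq:Z1} as $\int\big(\pm\int_{\Delta_1(q)}\Sigma h\,dt\big)dq$. The labels below $c(\theta)$ have measure $O(\theta)$, so they contribute $O(\sqrt{\theta G})$. For labels above $c(1-2\theta)$ we have $h\lesssim\theta$ on $\Delta_1(q)$, so they contribute $O(\theta\sqrt{q_1G})=O(\sqrt{\theta G})$.

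Now let $q=c(s)$ with $s\in B$. By (F1), $\Delta_1(q)$ is the interval between $s$ and the time $\sigma$ at which $T(\sigma)=v(q)$. On it, $\Sigma h=S(s)h(s)(1+O(\theta))$ and $-T'=(1+O(\theta))/S(s)$. In particular $s-\sigma=S(s)(v(q)-T(s))(1+O(\theta))$. Using $dq=ds/h(s)$, these labels contribute
\[
\int_BS^2\,(v\circ c-T)\,ds+O(\theta\sqrt G).
\]
By \eqref{eq:Pi}, the last integral equals $\int_BS^2(T^*-T)=O(\Err)$.
\end{proof}

\paragraph{Algorithm (Estimating the tail).}
Query $c(1/2)$. The threshold $T_1$ exceeds $v(c(1/2))$ on $[0,\theta]$, and is below it on the tail. Take the items with label above $c(1/2)$ that arrive during $[0,\theta]$, all of which are rejected, and delay them by $t_1$. Add an independent Poisson stream of rate $c(1/2)$ of dummy items. The dummies stand for the smaller labels and pass every threshold. Run $T_1$ on this simulated tail, and let $\hat t$ be its stopping time. Then $\Pr[\hat t>t]=\Sigma(t)/\Sigma(t_1)$ for $t$ in the tail.

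Independently draw $q'$ with density $(1+q)^{-2}$ and $J'$ with law $\pi$. Query $q'$ and $L_{J'}$. Set $\hat X=\hat X_1+\hat X_2$, where
\begin{align*}
\hat X_1&=(1+q')^2\int_{t_1}^{\hat t}h(t)\Big(\one\{v(q')\ge T_1(t),\ q'\le L(t)\}-\one\{q'\le c(t)\}\Big)dt,\\
\hat X_2&=\frac{h(\hat t)}{\pi_{J'}}\,\one\{r_{J'}\le\theta,\ \hat t\in I_{J'},\text{ and the item accepted at $\hat t$ has label above }L_{J'}\}.
\end{align*}

\begin{lemma}\label{lem:tail}
We have $\E'\hat X=X$, $|\hat X|\lesssim\theta$, and $\E'\hat X^2\lesssim\theta(\Gamma+r^{8/5})$.
\end{lemma}
\begin{proof}
The means of $\hat X_1$ and $\hat X_2$ are the integrals of $h\Sigma/\Sigma(t_1)$ over the tail against $\min\{\ell,L\}-c$ and $(\ell-L)^+$, respectively. They add up to $X$.

Let $\lambda(q)=\min\{\theta,q^{-2}\}$, so that $(1+q)^2\lambda(q)\le4$. The integrand of $\hat X_1$ is non-zero only if $q'\le L(t)$, and then $h(t)\le1-t\le\lambda(q')$. At regular times, by (F3), it is non-zero only on $\Delta(q')$. Thus
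\[
|\hat X_1|\le(1+q')^2\lambda(q')\min\{\theta,|\Delta(q')|+r\} .
\]
This gives $|\hat X_1|\le4\theta$ and $\E'\hat X_1^2\le4\int\lambda(q)(|\Delta(q)|+r)^2dq\lesssim\theta\Gamma+r^2$.

By (F3), $\hat X_2\ne0$ only if $J'$ is heavy, and then $\hat X_2\le r_{J'}/\pi_{J'}$. So $\hat X_2=0$ if $r=0$. Otherwise $\hat X_2\lesssim r\ln^2(1/r)$ and $\E'\hat X_2^2\le\sum_{r_j\le r}r_j^2/\pi_j\lesssim r^2\ln^2(1/r)$. The lemma follows from (F2), as $\eta$ is small in terms of $\theta$.
\end{proof}

\paragraph{Algorithm (Calibrate).}
Independently draw $p_1,\dots,p_N$ uniformly from $(0,q_1)$, and query them. For $t\le t_1$, set
\[
\hat U(t)=\frac{q_1}N\sum_{i=1}^N\int_0^t\big(\one\{v(p_i)\ge T(u)\}-\one\{p_i\le c(u)\}\big)du,\qquad\hat G=\frac{q_1}N\sum_{i=1}^N|\Delta_1(p_i)|^2 .
\]
Both can be computed from the answers, since all times up to $t_1$ are regular. Let $\hat Z$ be the expression \eqref{eq:Z2} with $\hat U,\hat X$ in place of $U,X$. Let $\varphi(t)=(\frac16-|t-\frac12|)^+$, $\kappa=\int_0^1\varphi S>0$ and $\gamma=\theta^{1/30}$. Define a safety margin $R$ and a correction $\delta$ by
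\[
R=\gamma\hat G+\gamma^{-2}(\hat Z^2+\hat X^2),\qquad\delta=(R-\hat Z)/\kappa .
\]
The algorithm uses the final threshold $T_2$ given by
\[
T_2(t+\delta\varphi(t))=T_1(t).
\]

We check below that $|\delta|\lesssim\theta$, so $T_2$ is well defined. It differs from $T_1$ only on $[\frac13,\frac23]$, while $\delta$ is known at time $\theta$. The items used in the simulation are rejected in any case, and are independent of all other items. So once we condition on the queries and the simulation, the algorithm behaves as a rule with the fixed threshold $T_2$.

\begin{lemma}\label{lem:calibrate}
The algorithm satisfies $0\le\E\tau-\beta\lesssim\theta^{1/30}\Lambda$ and $\E\delta^2\lesssim\theta^{1/10}\Lambda$.
\end{lemma}
\begin{proof}
The estimators $\hat U(t)$ and $\hat G$ are unbiased for $U(t)$ and $G$. The variance of $\hat U(t)$ is at most $q_1G/N\le\theta G$. By (F1), $|\hat U|\le\theta^2$ and $\hat G\le\theta^2$. Moreover $\hat U$ is independent of $\hat X$, and \eqref{eq:Z2} vanishes when $U=X=0$. A second-order expansion of $e^{-\hat U}$ around $e^{-U}$ therefore gives
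\begin{equation}\label{eq:Zhat}
|\hat Z|\lesssim\theta,\qquad|\E'\hat Z-Z|\lesssim\theta G,\qquad\E'\hat Z^2\lesssim Z^2+\theta G+\E'\hat X^2 .
\end{equation}
In particular $0\le R\le\theta$, $|\delta|\lesssim\theta$ and $\delta^2\lesssim\hat Z^2+\theta R$.

Let $Z(\delta)+\beta$ be the expected stopping time of $T_2$ for a fixed $\delta$. Let $H(t)=\int_0^t\varphi'\ell$, which is bounded. A change of variables gives
\[
Z(\delta)=\int_0^1(1+\delta\varphi')\,\Sigma\,e^{-\delta H}dt-\beta=Z+\delta\int_0^1\Sigma\,(\varphi'-H)\,dt+O(\delta^2).
\]
If $\Sigma,\ell$ are replaced by $S,c$, the last integral becomes
\[
\int\varphi'(S-\beta cy)=\int\varphi'(1-\beta+\beta y)=\int\varphi S=\kappa .
\]
This replacement changes the integral by $O(\sqrt{q_1G}+|X|)$. On $[0,t_1]$ this follows from \eqref{eq:U}. On the tail, $\varphi'-H$ is constant and $\int_{t_1}^1(\Sigma-S)=(\Sigma(t_1)-S(t_1))h(t_1)-\Sigma(t_1)X$. Hence the remainder $\chi=Z(\delta)-Z-\kappa\delta$ satisfies
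\[
|\chi|\le O\big(|\delta|(\sqrt{q_1G}+|X|+|\delta|)\big)\le\frac{\gamma G}4+O\Big(\frac{q_1}{\gamma}(\hat Z^2+\theta R)+X^2\Big).
\]
We have $\gamma G\le\E'R$ and $X^2\le\E'\hat X^2$. As $\theta\to0$, we also have $q_1/\gamma=o(\gamma^{-2})$ and $q_1\theta/\gamma=o(1)$. So $\E'|\chi|\le\frac12\E'R$ for small $\theta$. Likewise $|\E'\hat Z-Z|\le\frac12\E'R$ by \eqref{eq:Zhat}. Therefore
\[
\E'Z(\delta)=(Z-\E'\hat Z)+\E'R+\E'\chi\ \in\ [0,\,2\E'R].
\]

It remains to average over the Fit and Lift steps. By \eqref{eq:Zhat} and Lemmas~\ref{lem:fit}, \ref{lem:Z} and~\ref{lem:tail}, we have $\E\hat Z^2+\E\hat X^2\lesssim\theta^{1/10}\Lambda$. Hence $\E R\lesssim(\gamma+\gamma^{-2}\theta^{1/10})\Lambda\lesssim\theta^{1/30}\Lambda$, and $\E\delta^2\lesssim\theta^{1/10}\Lambda$.
\end{proof}

\subsection{Lower Bounding $\ALG$}

\begin{lemma}\label{lem:surplus}
The algorithm satisfies $\langle v-T^*\rangle\gtrsim\Lambda$.
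\end{lemma}
\begin{proof}
Condition on the queries and the simulation. Let $\Sigma_2$ be the survival function of $T_2$. Let $a_2$, $a_T$ and $a_c$ indicate that $(t,q)$ is accepted by $T_2$, by $T$ and by the blind strategy. We bound $\iint\Sigma_2(a_2-a_c)(v-T^*)\,dq\,dt$ separately over regular and late times.

\emph{Regular times.} By (F3), $\Sigma_2\gtrsim1$ here. Write
\[
(a_2-a_c)(v-T^*)=(a_T-a_c)(v-T)+(a_2-a_T)(v-T)+(a_2-a_c)(T-T^*).
\]
The first term is $|v-T|$ on $\Delta(q)$ and zero elsewhere, so it contributes $\Omega(\Gamma)$.

The rules $a_2$ and $a_T$ differ only when $t\in[\frac13,\frac23]$ and $|v(q)-T(t)|\lesssim|\delta|$. This requires $q=O(1)$, and for each $q$ it happens during a time $O(|\delta|)$. So the second term contributes $O(\delta^2)$ in absolute value.

For $t\in\Delta(q)$, (F3) gives $(1-t)^{0.9}\lesssim(1+q)^{-1.8}$. By (F4) and Cauchy--Schwarz, the third term contributes in absolute value at most
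\[
O(\Err)\Big(|\delta|+\int|\Delta(q)|(1+q)^{-1.8}dq\Big)\lesssim\Err\big(|\delta|+\sqrt\Gamma\big).
\]
By Lemmas~\ref{lem:fit} and~\ref{lem:calibrate}, the expected contribution of the regular times is at least $\Omega(\E\Gamma)-O(\theta^{1/20}\Lambda)$.

\emph{Late times.} Assume $r>0$. Here $T_2=T_1$, $0\le T_1-T\le r/16$, and $|T-T^*|\le\Err r^{0.9}$.

The pairs $(t,q)$ accepted only by the blind strategy have measure at most $\int_{1-r}^1c\lesssim r\ln(1/r)$. On them $v-T^*\le r/16+\Err r^{0.9}$. The pairs accepted only by $T_1$ have total weight
\[
P=\int_{1-r}^1\Sigma_2\,(\ell-c)^+dt\le1 ,
\]
and on them $v-T^*\ge T_1-T-\Err r^{0.9}$. So the late times always contribute at least
\[
\tfrac r{16}\,P\,\one\{r_J=r\}-O\big(r^2\ln(1/r)+\Err r^{0.9}\big).
\]

Suppose $r_J=r$, which happens with probability $\Omega(\ln^{-2}(1/r))$. On $[1-r/40,1-r/80]$ we have $T_1\le3r/16<v(r^{-1/2})$, so $\ell\ge r^{-1/2}$ there. Hence $\int_{1-r}^1(\ell-c)^+\gtrsim r^{1/2}$. Since $\Sigma_2(1-r)\gtrsim1$ and $c$ is integrable, we have $\Sigma_2(t)\gtrsim\exp(-\int_{1-r}^t(\ell-c)^+)$ at late times. Therefore
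\[
P\gtrsim1-\exp\Big(-\int_{1-r}^1(\ell-c)^+\Big)\gtrsim r^{1/2}.
\]
The expected contribution of the late times is thus at least
\[
\Omega\big(r^{3/2}\ln^{-2}(1/r)\big)-O\big(r^2\ln(1/r)\big)-O(r^{0.9}\,\E\Err)\ \ge\ r^{8/5}-O(\theta^{1/20}\Lambda),
\]
where we used (F2), Lemma~\ref{lem:fit} and $r^{0.9}\le\sqrt\Lambda$.

Adding the two parts gives $\langle v-T^*\rangle\ge\Omega(\Lambda)-O(\theta^{1/20}\Lambda)$, which proves the lemma for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm makes at most $K=|M|+2N+5$ queries, and their positions do not depend on any answer. In case (i) of Lemma~\ref{lem:screen} it is $\beta$-competitive. In case (ii), we have $Wv=T^*-\mu(v)h$, where $\mu(v)=O(1)$ is not random. By Lemmas~\ref{lem:diff}, \ref{lem:calibrate} and~\ref{lem:surplus},
\[
\ALG-\beta\cdot\OPT=\langle v-T^*\rangle-\mu(v)(\E\tau-\beta)\ge\Omega(\Lambda)-O(\theta^{1/30}\Lambda)\ge0
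\]
for the instance truncated at $5$, once $\theta$ is small enough.

Finally, restore the original values. This does not change any decision. A label with $v(q)>5$ passes every threshold, so $\ALG-\beta\cdot\OPT$ increases by
\[
\int(v(q)-5)^+\,(\E\tau-\beta e^{-q})\,dq .
\]
This is non-negative because $\E\tau\ge\beta$. The statement for $n$ variables follows from Lemma~\ref{lem:transfer}(i).
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

A constant number of random quantile queries attains the optimal asymptotic ratio of the i.i.d.\ prophet inequality. With deterministic queries, or with comparisons alone, the loss is $\Theta(1/k^2)$.

The first open problem is to find the least number of queries that attains $\beta$. Our proof gives no useful estimate, and we know no obstacle to a small value. The second is to remove the term $O(n^{-1/3})$, which comes only from the passage to Poisson arrivals. The third concerns non-identical distributions. Order selection is now known to admit the ratio $\beta$ \cite{PT26}, and one may ask whether constantly many queries per distribution suffice there too.

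\appendix

\section{Related Works}\label{app:related}

\paragraph{Prophet Inequality with Limited Information.}
The closest works are \cite{LWW22,FLL25,PST22}, whose algorithms compare values with quantiles or with earlier values. Theorem~\ref{thm:upper} shows that no such algorithm reaches $\beta$ with finitely many advance queries. Threshold curves scaled by $\OPT$ appear in \cite{EHLM15,EHKS18} and are optimized in \cite{FJWX26}. Our curve is also cardinal, but its shape and speed are estimated from the instance. For sample access, near-optimal guarantees in several arrival models are given in \cite{RWW20,CZ24}.

\paragraph{Prophet Secretary.}
The problem is due to \cite{EHLM15}. One quantile of the maximum gives $1-1/e$ as a fixed threshold \cite{EHKS18}. This ratio was first beaten with full information in \cite{ACK18}, and with many quantiles of the maximum in \cite{CSZ19}. With the mean of the maximum, the ratio $0.6902$ is obtained in \cite{FJWX26}. It is raised above $0.70$ in \cite{Li26}, which also uses the running maximum of a first phase. The mean cannot be recovered from a quantile, so these results do not imply Theorem~\ref{thm:secretary}.

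\paragraph{Estimation.}
Choosing the threshold close to a continuation value is the classical policy improvement step. Sampling one scale and dividing by its probability, as in $\hat X_2$, is a standard device for unbiased estimation \cite{RG15}.

\section{Prophet Secretary with a Single Query}\label{app:secretary}

Here $x_1,\dots,x_n$ are independent, with unknown and possibly different continuous CDFs, and arrive in uniformly random order. The algorithm may make one quantile query to the distribution of $x^*=\max_ix_i$.

\begin{theorem}\label{thm:secretary}
For every $n$, one query gives a $0.65$-competitive algorithm for the prophet secretary problem.
\end{theorem}
\begin{proof}
We run the observe-and-accept algorithm of \cite{LWW22} with independent uniform arrival times in $[0,1]$, which the algorithm can simulate. Let $\alpha=e^{-0.86}$ and $\rho=0.72$. Query the value $\vartheta$ with $\Pr[x^*\le\vartheta]=\alpha$. Accept the first variable that exceeds $\vartheta$, or that arrives after time $\rho$ and exceeds all earlier variables.

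For $t>\rho$, condition on all values and on the set of variables that arrive before $t$. With probability at least $\rho/t$, this set is empty or its largest member arrives before $\rho$. Call this event $E_t$. On $E_t$, no variable of value at most $\vartheta$ is accepted before time $t$. Let $V$ be the accepted value.

Let $z\ge\vartheta$ and $p_j=\Pr[x_j>\vartheta]$. Suppose variable $i$ arrives at time $t$. As in \cite{EHKS18,CSZ19}, no other variable above $\vartheta$ precedes it with probability
\[
\prod_{j\ne i}(1-tp_j)\ge\prod_j(1-p_j)^t=\alpha^t .
\]
Summing over $i$ and using the union bound,
\[
\Pr[V>z]\ge\Pr[x^*>z]\int_0^1\alpha^t\min\{1,\rho/t\}\,dt .
\]
Jensen's inequality for the measure $dt/t$ on $[\rho,1]$ bounds the integral from below by
\[
\frac{1-\alpha^\rho}{0.86}+\rho\ln(1/\rho)\,\alpha^{(1-\rho)/\ln(1/\rho)}>0.5367+0.1136>0.65 .
\]

Let $z<\vartheta$, and condition on values with $x^*>z$. If the maximum arrives at a time $t>\rho$ and $E_t$ holds, then $V>z$. This has probability at least $\rho\ln(1/\rho)$. If $x^*>\vartheta$, then $V>z$ also whenever the maximum arrives before $\rho$. Hence
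\[
\Pr[V>z]\ge\rho\ln(1/\rho)\Pr[x^*>z]+\rho(1-\alpha)\ge\rho\big(\ln(1/\rho)+1-\alpha\big)\Pr[x^*>z]\ge0.651\Pr[x^*>z].
\]
Integrating over $z$ proves the theorem.
\end{proof}

\section{Missing Proof from Section~\ref{sec:prelim}}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
A Poisson stream of rate $\lambda$ with values drawn from $F$ is the instance with $v(q)=F^{-1}(1-q/\lambda)$ for $q<\lambda$ and $v(q)=0$ otherwise. As $F$ is continuous, $v$ is strictly decreasing on $(0,\lambda)$, so labels can be compared through values. Items with larger labels are worthless, and an algorithm can generate them itself.

The prophet's reward on this instance is $\int_0^\infty(1-e^{-\lambda(1-F(x))})\,dx$. It is concave and increasing in $\lambda$, and zero at $\lambda=0$. For $0\le z\le n$ we have
\[
0\le e^{-z}-(1-z/n)^n\le z^2e^{-z}/n\le(1-e^{-z})/n .
\]
So for $\lambda=n\pm n^{2/3}$ this reward is $(1+O(n^{-1/3}))\OPT_n$, where $\OPT_n=\E\max_{i\le n}x_i$.

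For (i), generate Poisson arrival times of rate $n-n^{2/3}$, and give the $i$-th arrival the value $x_i$. Let $m$ be the number of arrivals. The reward lost by running out of variables is at most $\E(m-n)^+\cdot\E x_1\le e^{-\Omega(n^{1/3})}\OPT_n$.

For (ii), take $\lambda=n_+$ and feed the first $n$ items of positive value to the given algorithm. Their number $m$ is independent of their values, so the loss is at most $\Pr[m<n]\cdot\OPT_n\le e^{-\Omega(n^{1/3})}\OPT_n$.

In both directions, each query is translated into at most one query by $z=1-q/\lambda$. This preserves all the stated properties.
\end{proof}

\end{document}
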